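\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Gam}{\Gamma}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\0}{\varnothing}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Periodic Points of Contractible Subshifts via Property A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B10, 37B51; Secondary 20F69, 43A07}
\keywords{Periodic points, contractible subshifts, finite extension property, amenable groups, property A}

\begin{document}

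\begin{abstract}
Poirier and Salo proved that periodic points are dense in every contractible subshift over a finitely generated residually finite group of finite periodic asymptotic dimension. We show that for amenable groups no assumption on dimension is needed: the conclusion holds exactly when the group is residually finite. This covers, for instance, $\mathbb Z\wr\mathbb Z$ and the Grigorchuk group. We also determine which groups with property~A carry a free contractible subshift. Both results follow from a fixed point theorem for amenable subgroups, and both remain true with the finite extension property in place of contractibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gam$ be a countable group with identity $1$, and let $A$ be a finite set. The group acts on $A^\Gam$ by
\[
(\gamma\cdot x)(\delta)\defeq x(\gamma^{-1}\delta),
\]
and the same formula translates partial maps $\Gam\rightharpoonup A$. A \emphd{subshift} is a nonempty closed invariant set $X\subseteq A^\Gam$. A point is \emphd{periodic} if its orbit is finite, and $X$ is \emphd{free} if all its points have trivial stabilizers. A partial map is \emphd{admissible} for $X$ if it extends to a point of $X$.

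We are interested in when the ability to glue admissible maps together forces $X$ to have periodic points. The classical gluing condition is \emphd{strong irreducibility}: there is a finite set $S\subseteq\Gam$ containing $1$ such that $p\cup q$ is admissible whenever $p$ and $q$ are admissible and $\dom(p)S\cap\dom(q)S=\0$. Over $\mathbb Z$, this condition makes periodic points dense (see \cite{CC}), and it does so for subshifts of finite type over $\mathbb Z^2$ \cite{Lightwood}. In general it is not enough. Answering a question of Ceccherini-Silberstein and Coornaert \cite{CC}, Hochman \cite{Hochman} built a strongly irreducible $\mathbb Z^2$-subshift with no periodic points.

Two stronger conditions have been studied. The first, due to Poirier and Salo \cite{PS}, asks for gluing to be performed by a local rule. A subshift $X$ is \emphd{contractible} if there is a continuous equivariant map $h\colon\set{0,1}^\Gam\times X\times X\to X$ such that
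\[
h(\bar 0,x,y)=x\quad\text{and}\quad h(\bar 1,x,y)=y\qquad\text{for all }x,y\in X,
\]
where $\bar0$ and $\bar1$ are the constant functions. Contractible subshifts need not be of finite type.

The second is due to Brice\~no, McGoff, and Pavlov \cite{BMP}. A subshift $X$ has the \emphd{finite extension property} (the \emphd{FEP}) if there are finite sets $W,N\subseteq\Gam$, both containing $1$, with the following feature. Call a partial map $p$ \emphd{locally admissible} if its restriction to each translate $\gamma W\subseteq\dom(p)$ is admissible. Then the restriction of every locally admissible $p$ to $\set{\gamma:\gamma N\subseteq\dom(p)}$ is required to be admissible. Neither of the two conditions implies the other \cite{PS}.

\begin{theo}[Poirier--Salo \cite{PS}]\label{theo:PS}
Let $\Gam$ be an infinite, finitely generated, residually finite group of finite periodic asymptotic dimension. If a subshift over $\Gam$ is contractible or has the FEP, then its periodic points are dense.
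\end{theo}

Periodic asymptotic dimension is a variant of Gromov's asymptotic dimension introduced in \cite{PS}. Poirier and Salo verify that it is finite for strongly polycyclic groups, for the lamplighter groups $(\mathbb Z/p\mathbb Z)\wr\mathbb Z$, and for the groups $\mathrm{BS}(1,n)$, all of which are amenable. However, many residually finite amenable groups do not even have finite asymptotic dimension. Examples are $\mathbb Z\wr\mathbb Z$, which contains $\mathbb Z^n$ for every $n$, and the first Grigorchuk group \cite{Smith}.

Our first result settles the matter for all amenable groups.

\begin{theo}\label{theo:periodic}
For a countable amenable group $\Gam$, the following are equivalent:
\begin{enumerate}
\item $\Gam$ is residually finite;
\item periodic points are dense in every contractible subshift over $\Gam$;
\item every contractible subshift over $\Gam$ has a periodic point.
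\end{enumerate}
The same holds with the FEP in place of contractibility.
\end{theo}

The second concerns the opposite extreme, freeness. It applies to all groups with Yu's \emph{property~A}, whose definition is recalled in \S\ref{sec:A}. These include all amenable groups and all countable linear groups \cite{GHW}.

\begin{theo}\label{theo:free}
For a countable group $\Gam$ with property~A, the following are equivalent:
\begin{enumerate}
\item there is a free contractible subshift over $\Gam$;
\item there is a free subshift over $\Gam$ with the FEP;
\item there is a finite set $\Phi\subseteq\Gam\setminus\set1$ such that every nonidentity element of $\Gam$ has a power conjugate to a member of $\Phi$.
\end{enumerate}
\end{theo}

Condition (3) fails for infinite residually finite groups. Thus, for example, no infinite finitely generated linear group carries a free contractible subshift.

Both theorems are consequences of one fixed point statement. Say that a subgroup $H\leq\Gam$ \emphd{avoids} a set $\Phi\subseteq\Gam$ if no element of $H$ is conjugate in $\Gam$ to a member of $\Phi$.

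\begin{theo}\label{theo:main}
Let $\Gam$ be a countable group with property~A, and let $X$ be a subshift over $\Gam$ that is contractible or has the FEP. For each nonempty open set $U\subseteq X$, there is a finite set $\Phi\subseteq\Gam\setminus\set1$ such that every amenable subgroup avoiding $\Phi$ fixes a point of $U$.
\end{theo}

We deduce Theorems~\ref{theo:periodic} and~\ref{theo:free} in \S\ref{sec:derivation}. As in \cite{PS}, the fixed point is assembled by gluing periodic partial configurations. Each gluing fills in a region, but it may erase some values near the boundary of that region. Instead of using a dimension bound to limit the number of gluings, we give the undefined sites summable weights and take a partial configuration of least total weight. In \S\ref{sec:A} we use property~A to find a region that carries much more weight than its boundary, and in \S\ref{sec:proof} we conclude that a minimizer is defined everywhere.

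We do not settle whether Theorem~\ref{theo:periodic} holds for nonamenable groups. Our argument needs the subgroup in Theorem~\ref{theo:main} to be amenable, so it says nothing about the finite-index subgroups of such a group.

\section{Derivation of Theorems \ref{theo:periodic} and \ref{theo:free} from Theorem \ref{theo:main}}\label{sec:derivation}

The necessary conditions in both theorems come from the standard example of proper colorings. Given a finite set $\Phi\subseteq\Gam\setminus\set1$, put $\Sigma\defeq\Phi\cup\Phi^{-1}$ and $k\defeq|\Sigma|+1$. Join $\gamma$ to $\gamma\sigma$ by an edge for all $\gamma\in\Gam$ and $\sigma\in\Sigma$, and let $\Col(\Phi)$ be the set of proper $k$-colorings of this graph. Each vertex has fewer than $k$ neighbors, so every proper partial coloring extends greedily to a total one. In particular, $\Col(\Phi)$ is a subshift.

\begin{lemma}\label{lemma:col}
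The subshift $\Col(\Phi)$ is contractible and has the FEP. The stabilizer of each of its points avoids $\Phi$.
\end{lemma}

\begin{proof}
Let $W=N\defeq\set1\cup\Sigma$. A locally admissible map $p$ is a proper coloring on $\set{\gamma:\gamma N\subseteq\dom(p)}$, which gives the FEP.

To define $h(t,x,y)$, let $z(\gamma)$ be $x(\gamma)$ if $t(\gamma)=0$ and $y(\gamma)$ otherwise. Keep the color $z(\gamma)$ if $t$ is constant on $\gamma W$, and leave the other vertices uncolored. This is a proper partial coloring. The map $\gamma\mapsto(t(\gamma),z(\gamma))$ partitions $\Gam$ into at most $2k$ independent sets. Go through these sets in a fixed order, and give each uncolored vertex the least color not yet present among its neighbors. There are $2k$ rounds, each given by a local rule, so $h$ is continuous and equivariant. When $t$ is constant, no vertex is uncolored, so $h$ returns $x$ or $y$ as required.

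Finally, if $\sigma\in\Phi$ and $\gamma\sigma\gamma^{-1}$ fixes $x$, then $x(\gamma\sigma)=x(\gamma)$, so $x\notin\Col(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:periodic}]
Assume (1). Let $X$ be contractible or have the FEP, and let $U\subseteq X$ be nonempty and open. Take $\Phi$ from Theorem~\ref{theo:main}, and choose a normal subgroup $H$ of finite index with $H\cap\Phi=\0$. Then $H$ is amenable and avoids $\Phi$, so it fixes a point of $U$. This point is periodic, which proves (2).

Clearly (2) implies (3). If (3) holds and $\sigma\neq1$, then the stabilizer of a periodic point of $\Col(\set\sigma)$ is a subgroup of finite index not containing $\sigma$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
Condition (3) says that, for some finite $\Phi\subseteq\Gam\setminus\set1$, no nontrivial cyclic subgroup avoids $\Phi$. In that case $\Col(\Phi)$ is free by Lemma~\ref{lemma:col}, so (1) and (2) hold. Suppose that (3) fails, and let $X$ be contractible or have the FEP. Some nontrivial cyclic subgroup avoids the set $\Phi$ given by Theorem~\ref{theo:main} for $U=X$. This subgroup fixes a point, so $X$ is not free.
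\end{proof}

\section{Property A}\label{sec:A}

Property~A was introduced by Yu \cite{Yu}; we use the formulation of Higson and Roe \cite{HR}. The group $\Gam$ has \emphd{property~A} if for every finite $D\subseteq\Gam$ and every $\epsilon>0$, there are a finite symmetric set $R\subseteq\Gam$ and probability vectors $\xi_\gamma\in\ell^1(\Gam)$, one for each $\gamma\in\Gam$, such that
\begin{equation}\label{eq:A}
\mathrm{supp}(\xi_\gamma)\subseteq\gamma R\quad\text{and}\quad\|\xi_\gamma-\xi_{\gamma\delta}\|_1\leq\epsilon\qquad\text{for all }\gamma\in\Gam,\ \delta\in D.
\end{equation}
If $\Gam$ is amenable, one can take $\xi_\gamma$ to be uniform on $\gamma F$ for a suitable F\o lner set $F$. In general, property~A is equivalent to exactness of the reduced group $C^*$-algebra \cite{Ozawa}.

Fix a finite symmetric set $D\subseteq\Gam$ containing $1$. The \emphd{boundary} of a set $V\subseteq\Gam$ is
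\[
\partial V\defeq\set{\gamma\in\Gam:\gamma D\text{ meets both }V\text{ and }\Gam\setminus V}.
\]
For $\nu\colon\Gam\to[0,\infty)$, write $\nu(V)\defeq\sum_{\gamma\in V}\nu(\gamma)$. If $\nu$ is $H$-invariant, meaning that it is constant on each coset $H\gamma$, let $\|\nu\|_H$ be the sum of its values over these cosets, with each coset counted once.

The next lemma is an equivariant form of the known fact that property~A implies weighted uniform local amenability \cite{BNSWW}; see also the metric sparsification property of \cite{CTWY}. What matters for us is that $R$ depends on neither $H$ nor $\nu$.

\begin{lemma}\label{lemma:folner}
Suppose that $\Gam$ has property~A, and let $M\geq1$. There is a finite set $R\subseteq\Gam$ such that the following holds. If $H\leq\Gam$ is amenable and $\nu\colon\Gam\to[0,\infty)$ is $H$-invariant with $0<\|\nu\|_H<\infty$, then there are $c\in\Gam$ and $V\subseteq cR$ with
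\[
\nu(V)>M\,\nu(\partial V).
\]
\end{lemma}

\begin{proof}
Take $R$ as in \eqref{eq:A} for $\epsilon\defeq1/(2M|D|)$. The families $\xi$ satisfying \eqref{eq:A} with this $R$ form a nonempty compact convex subset of $[0,1]^{\Gam\times\Gam}$. The group acts on this set by affine homeomorphisms, via $(\eta\cdot\xi)_\gamma(c)\defeq\xi_{\eta^{-1}\gamma}(\eta^{-1}c)$. Since $H$ is amenable, it fixes one such family, so
\[
\xi_{\eta\gamma}(\eta c)=\xi_\gamma(c)\qquad\text{for all }\eta\in H\text{ and }\gamma,c\in\Gam.
\]
Let $T$ contain one element of each coset $H\gamma$. If $f\colon\Gam\times\Gam\to[0,\infty)$ is invariant under the diagonal action of $H$, then
\begin{equation}\label{eq:swap}
\sum_{c\in T}\sum_{\gamma\in\Gam}f(\gamma,c)=\sum_{\gamma\in T}\sum_{c\in\Gam}f(\gamma,c),
\end{equation}
because each side counts every $H$-orbit in $\Gam\times\Gam$ once.

For $c\in\Gam$ and $\theta\in(0,1)$, let $V_{c,\theta}\defeq\set{\gamma:\xi_\gamma(c)>\theta}$. As $R$ is symmetric, $V_{c,\theta}\subseteq cR$. By \eqref{eq:swap},
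\[
\sum_{c\in T}\int_0^1\nu(V_{c,\theta})\,d\theta=\sum_{c\in T}\sum_{\gamma\in\Gam}\nu(\gamma)\xi_\gamma(c)=\|\nu\|_H.
\]
If $\gamma\in\partial V_{c,\theta}$, then for some $\delta\in D$, exactly one of $\gamma$ and $\gamma\delta$ lies in $V_{c,\theta}$. Using \eqref{eq:swap} again, we get
\[
\sum_{c\in T}\int_0^1\nu(\partial V_{c,\theta})\,d\theta
\leq\sum_{c\in T}\sum_{\gamma\in\Gam}\sum_{\delta\in D}\nu(\gamma)\,|\xi_\gamma(c)-\xi_{\gamma\delta}(c)|
\leq|D|\,\epsilon\,\|\nu\|_H=\frac{\|\nu\|_H}{2M}.
\]
Hence $\nu(V_{c,\theta})>M\,\nu(\partial V_{c,\theta})$ for some $c$ and $\theta$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We first fix a finite symmetric set $S\subseteq\Gam$ containing $1$, in a way that depends on which hypothesis $X$ satisfies.

If $X$ is contractible, compactness lets us choose $S$ so that $h(t,x,y)(1)$ depends only on the restrictions of $t$, $x$, and $y$ to $S$. Then $h(t,x,y)(\gamma)$ is computed from the restrictions to $\gamma S$ by a rule that does not depend on $\gamma$. In particular, it equals $x(\gamma)$ if $t$ is $0$ on $\gamma S$, and it equals $y(\gamma)$ if $t$ is $1$ on $\gamma S$.

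If $X$ has the FEP, we choose $S\supseteq N\cup W^{-1}W$. Then any translate of $W$ containing $\gamma$ lies in $\gamma S$.

In both cases, put $D\defeq S^5$, and take all boundaries with respect to $D$. We begin with the familiar observation that $X$ is strongly irreducible.

\begin{lemma}\label{lemma:glue}
If $p_i$, $i\in I$, are admissible and the sets $\dom(p_i)S^2$ are pairwise disjoint, then $\bigcup_{i\in I}p_i$ is admissible.
\end{lemma}

\begin{proof}
By induction and compactness, it suffices to treat two maps $p_0$ and $p_1$. Let $B_i\defeq\dom(p_i)$, and let $x_i\in X$ extend $p_i$. If $X$ is contractible, then $h(\mathbf 1_{B_1S},x_0,x_1)$ extends both maps. If $X$ has the FEP, no translate of $W$ meets both $B_0S$ and $B_1S$. Thus $x_0|_{B_0S}\cup x_1|_{B_1S}$ is locally admissible, and its restriction to $B_0\cup B_1$ is admissible.
\end{proof}

Let $H\leq\Gam$. An \emphd{$H$-pattern} is an admissible partial map $p$ such that $\eta\cdot p=p$ for all $\eta\in H$. Its \emphd{hole} is the $H$-invariant set $\Gam\setminus\dom(p)$. Thus the points of $X$ fixed by $H$ are exactly the $H$-patterns with empty hole.

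Call a finite set $V\subseteq\Gam$ \emphd{$H$-small} if the sets $\eta VD$, $\eta\in H$, are pairwise disjoint. If $V$ is $H$-small and $u\in X$, then by Lemma~\ref{lemma:glue},
\[
q_{u,V}\defeq\bigcup_{\eta\in H}\eta\cdot\bigl(u|_{VS^3}\bigr)
\]
is an $H$-pattern with domain $HVS^3$.

The following lemma says that the part of a hole lying in $HV$ can be filled in. The only values lost are near points where the old hole meets the boundary of a translate of $V$.

\begin{lemma}\label{lemma:repair}
Let $p$ be an $H$-pattern with hole $E$, and let $V$ be $H$-small. Then there is an $H$-pattern whose hole is contained in
\[
(E\setminus HV)\,\cup\,H(E\cap\partial V)D.
\]
\end{lemma}

\begin{proof}
Let $x\in X$ extend $p$, and put $q\defeq q_{x,V}$.

Suppose first that $X$ is contractible. Let $y\in X$ extend $q$, and set $z\defeq h(\mathbf 1_{HVS},x,y)\in X$. We show that $z$ is $H$-invariant on each of three $H$-invariant sets.
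\begin{itemize}
\item If $\gamma\in HV$, then $\gamma S\subseteq HVS$, so $z(\gamma)=q(\gamma)$.
\item If $\gamma\notin HVS^2\cup E$, then $\gamma S\cap HVS=\0$, so $z(\gamma)=x(\gamma)=p(\gamma)$.
\item If $\gamma\in HVS^2\setminus ES$, then $\gamma S\subseteq\dom(p)\cap\dom(q)$. So $z(\gamma)$ is computed by the local rule from the $H$-invariant maps $\mathbf 1_{HVS}$, $p$, and $q$.
\end{itemize}
The restriction of $z$ to the union of these sets is therefore an $H$-pattern. Its hole lies in
\[
(E\setminus HV)\,\cup\,H\bigl((VS^2\setminus V)\cap ES\bigr).
\]
Given $\gamma\in(VS^2\setminus V)\cap ES$, pick $e\in E\cap\gamma S$. The set $eS^3$ meets $V$ and contains $\gamma\notin V$. Hence $e\in\partial V$ and $\gamma\in(E\cap\partial V)S$, as needed.

Now suppose that $X$ has the FEP. Since $p$ is $H$-invariant, $q$ agrees with $p$, and hence with $x$, on $\dom(q)\setminus E$. Let
\[
B\defeq HVS\qquad\text{and}\qquad Z\defeq(B\cap E)S\setminus B.
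\]
Define $r$ on $\Gam\setminus Z$ to be $q$ on $B$ and $x$ elsewhere. Consider a translate of $W$ disjoint from $Z$. If it misses $B\cap E$, then $r$ agrees with $x$ on it. Otherwise it lies in $(B\cap E)S\setminus Z\subseteq B$, and $r$ agrees with $q$ on it. Thus $r$ is locally admissible, and its restriction to $\Gam\setminus ZS$ is admissible.

The map $r$ equals $q$ on $HV$ and equals $p$ on $\Gam\setminus(E\cup Z)$. Its restriction to $(HV\cup(\Gam\setminus E))\setminus ZS$ is therefore an $H$-pattern, with hole $(E\setminus HV)\cup ZS$. Up to translation by $H$, each point of $Z$ has the form $es$ with $e\in VS\cap E$, $s\in S$, and $es\notin V$. Such a point $e$ belongs to $\partial V$, so $ZS\subseteq H(E\cap\partial V)S^2$.
\end{proof}

Once a fixed point is found, we can move it into a given open set.

\begin{lemma}\label{lemma:dense}
Suppose that $H$ fixes a point $x\in X$. If $F$ is $H$-small and $u\in X$, then $H$ fixes a point of $X$ that agrees with $u$ on $F$.
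\end{lemma}

\begin{proof}
If $X$ is contractible, let $y\in X$ extend $q_{u,F}$. The three cases in the previous proof, with $V=F$ and $E=\0$, show that $h(\mathbf 1_{HFS},x,y)$ is fixed by $H$ and agrees with $u$ on $F$.

If $X$ has the FEP, Lemma~\ref{lemma:glue} gives $z\in X$ that agrees with $u$ on $F$ and with $x$ outside $FS^4$. Let $x'$ equal $\eta\cdot z$ on $\eta FS^4$ for each $\eta\in H$, and equal $x$ elsewhere. Then $H$ fixes $x'$. A translate of $W$ meets at most one of the sets $\eta FS^4$, so on it $x'$ agrees with $x$ or with some $\eta\cdot z$. Thus $x'$ is total and locally admissible, which means that $x'\in X$.
\end{proof}

We can now prove the theorem. Choose $u\in U$ and a nonempty finite set $F$ such that every point of $X$ agreeing with $u$ on $F$ lies in $U$. Let $R$ be given by Lemma~\ref{lemma:folner} for $M\defeq2|D|^2$, and put
\[
C\defeq(R\cup F)D\qquad\text{and}\qquad\Phi\defeq C^{-1}C\setminus\set1.
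\]
Let $H$ be an amenable subgroup that avoids $\Phi$. If $\eta ca=cb$ with $\eta\in H$, $c\in\Gam$, and $a,b\in C$, then $(ca)^{-1}\eta(ca)=a^{-1}b$, which forces $\eta=1$. Hence $F$ is $H$-small, and so is every subset of a translate $cR$. By Lemma~\ref{lemma:dense}, it is enough to find an $H$-pattern with empty hole.

First we choose the weights. Form a graph on the cosets of $H$ by joining $H\gamma$ to $H\gamma\delta$ for all $\delta\in D$. Number its components $1,2,\ldots$ and pick a root in each. If $H\gamma$ lies in the $i$-th component at distance $j$ from the root, let
\[
\omega(\gamma)\defeq2^{-i}(2|D|)^{-j}.
\]
The function $\omega$ is positive and $H$-invariant. At most $|D|^j$ vertices lie at distance $j$ from a given root, so $\|\omega\|_H<\infty$. Moreover,
\begin{equation}\label{eq:slow}
\omega(\gamma\delta)\leq2|D|\,\omega(\gamma)\qquad\text{for all }\gamma\in\Gam,\ \delta\in D.
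\end{equation}
Define the \emphd{cost} of an $H$-pattern with hole $E$ to be $\|\omega\mathbf 1_E\|_H$.

Writing a new symbol $\ast$ at the undefined sites, we may view the $H$-patterns as points of $(A\cup\set\ast)^\Gam$. They form a closed set, since $X$ is compact, and this set contains the empty pattern. The cost is continuous on it because $\|\omega\|_H<\infty$. So there is an $H$-pattern $p$ of minimum cost. Let $E$ be its hole.

Suppose that $E\neq\0$. Lemma~\ref{lemma:folner}, applied to $\nu\defeq\omega\mathbf 1_E$, gives an $H$-small set $V$ with
\begin{equation}\label{eq:gain}
\omega(E\cap V)>2|D|^2\,\omega(E\cap\partial V).
\end{equation}
Let $p'$ be the $H$-pattern obtained from $p$ and $V$ by Lemma~\ref{lemma:repair}. Distinct points of $V$ lie in distinct cosets of $H$, so deleting $HV$ from the hole lowers the cost by exactly $\omega(E\cap V)$. By \eqref{eq:slow}, adding $H(E\cap\partial V)D$ to the hole raises the cost by at most
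\[
\omega\bigl((E\cap\partial V)D\bigr)\leq2|D|^2\,\omega(E\cap\partial V).
\]
By \eqref{eq:gain}, $p'$ costs less than $p$, a contradiction. Therefore $E=\0$, and Theorem~\ref{theo:main} follows.

\end{document}
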